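\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\bGW}{\mathbb{G}\mathrm{W}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\LQ}{\mathrm{LQ}}
\newcommand{\Kb}{\mathsf{K}^b}
\newcommand{\PERF}{\mathsf{Perf}}
\newcommand{\COH}{\mathsf{Coh}}
\newcommand{\DQ}{\mathsf{D}_{\mathrm{qc}}}
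\newcommand{\DC}{\mathsf{D}^b_{\mathrm{coh}}}
\newcommand{\RD}{\mathsf{R}}
\newcommand{\RHom}{\mathsf{R}\mathcal{H}om}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vcd}{vcd}

\title{The homotopy limit problem for algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be an algebraic stack of finite type over $\Z[1/2]$, or over a field of characteristic not $2$ and finite virtual cohomological $2$-dimension. We prove that the Grothendieck--Witt spectrum of $X$ is $2$-adically the homotopy fixed point spectrum of its $K$-theory if $X$ is regular with affine stabilizers, or is tame with separated diagonal, or has affine diagonal and either a good moduli space or nice stabilizers. This solves Thomason's homotopy limit problem for these stacks. We also treat coherent complexes on singular stacks and compact complexes on wild stacks.
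\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a noetherian scheme on which $2$ is invertible and let $\cL$ be a line bundle on $X$. The duality $\RHom(-,\cL[n])$ on $\PERF(X)$ defines an action of the group $C_2$ on $K$-theory, a Grothendieck--Witt spectrum, and a map
\begin{equation}\label{E:comparison}
\GW^{[n]}(X,\cL)\to K^{[n]}(X,\cL)^{hC_2}.
\end{equation}
This is the algebraic counterpart of the equivalence $KO\simeq KU^{hC_2}$. The \emph{homotopy limit problem} of Thomason \cite{Tho83}, stated as a conjecture by Williams \cite{Wil05}, asks whether \eqref{E:comparison} is a $2$-adic equivalence.

For a field $k$, let $\vcd_2(k)$ be the cohomological $2$-dimension of $k(\sqrt{-1})$. Hu--Kriz--Ormsby \cite{HKO11} solved the problem for fields of characteristic $0$ with finite $\vcd_2$, and showed that some such hypothesis is needed. Berrick--Karoubi--Schlichting--{\O}stv{\ae}r \cite[Thm.~2.2]{BKSO15} solved it for finite-dimensional noetherian schemes with an ample family of line bundles and residue fields of bounded $\vcd_2$.

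The map \eqref{E:comparison} is also defined when $X$ is an algebraic stack. For $X=[Y/G]$ it compares the equivariant hermitian $K$-theory of $Y$ with its equivariant $K$-theory. Call a commutative ring \emph{admissible} if it is noetherian of finite Krull dimension, contains $1/2$, and has residue fields of bounded $\vcd_2$. Examples are $\Z[1/2]$, $\mathbb{Q}$, $\mathbb{Q}_p$, $\mathbb{R}$, $\mathbb{C}$ and all algebras of finite type over these. Our main result is the following.

\begin{theorem}[Homotopy limit theorem]\label{T:main}
Let $X$ be an algebraic stack of finite type over an admissible ring $R$. Assume one of the following:
\begin{enumerate}
\item\label{I:regular} $X$ is regular and has affine stabilizers;
\item\label{I:tame} $X$ is tame, with quasi-finite and separated diagonal;
\item\label{I:good} $X$ has affine diagonal and admits a good moduli space; or
\item\label{I:nice} $X$ has affine diagonal and nice stabilizers.
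\end{enumerate}
Then \eqref{E:comparison} is a $2$-adic equivalence for every line bundle $\cL$ and every integer $n$. If $-1$ is a sum of squares in $R$, then it is an equivalence.
\end{theorem}

For instance, Theorem \ref{T:main} applies to:
\begin{itemize}
\item $[Y/G]$, where $G$ is any affine algebraic group acting on a smooth variety $Y$ over an admissible field;
\item $[Y/G]$, where $Y$ is any separated scheme of finite type over $R$ and $G$ is a torus or a finite group of invertible order;
\item $[Y^{\mathrm{ss}}/G]$, where $G$ is a reductive group acting linearly on a possibly singular real or complex projective variety $Y$; and
\item the stack $\overline{\mathcal{M}}_{g}$ over $\Z[1/2]$, including its wild points.
\end{itemize}

Regularity and tameness can be dropped if $\PERF(X)$ is replaced by the coherent complexes or by the compact ones.

\begin{theorem}\label{T:variants}
Let $X$ be an algebraic stack of finite type over an admissible ring $R$. Let $\cC$ be either
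\begin{enumerate}
\item\label{I:coh} $\DC(X)$ with the duality $\RHom(-,\omega)$, where $X$ has affine stabilizers and $\omega$ is a dualizing complex; or
\item\label{I:cpt} $\DQ(X)^c$ with the duality $\RHom(-,\cL[n])$, where $X$ has quasi-finite and separated diagonal and $\cL$ is a line bundle.
\end{enumerate}
Then $\GW(\cC)\to K(\cC)^{hC_2}$ is a $2$-adic equivalence. If $-1$ is a sum of squares in $R$, then it is an equivalence.
\end{theorem}

As in \cite{BKSO15}, these results are proved together with a theorem of Lichtenbaum--Quillen type. It extends the periodicity theorem of Berrick--Karoubi--{\O}stv{\ae}r \cite{BKO11} to stacks.

\begin{theorem}\label{T:periodicity}
Let $\cC$ be one of the categories with duality in Theorem \ref{T:main} or Theorem \ref{T:variants}. Then for $i\gg0$ the natural map
\[
\pi_i(\GW(\cC)/2)\to \pi_i\bigl((L_{K(1)}(K(\cC)/2))^{hC_2}\bigr)
\]
is bijective, and $\pi_i(\GW(\cC)/2)\cong\pi_{i+8}(\GW(\cC)/2)$.
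\end{theorem}

For schemes, descent and rigidity reduce the problem to fields. For stacks one arrives instead at the endomorphism rings of the simple sheaves on the residual gerbes. These are division algebras, often with involution, and there may be infinitely many at a single point. Homotopy fixed points do not commute with infinite sums, so we need estimates that are uniform over all of them. We obtain these in two steps. Theorem \ref{T:semisimple} realizes the hermitian $K$-theory of such an algebra as a retract of that of a smooth projective variety, whose dimension is controlled by the Schur index. Theorem \ref{T:index} bounds the Schur indices that occur on a noetherian stack. For singular stacks we also use the Nisnevich presentations of \cite{Hal16,AHR19,AHHR24} and the form of Gabber rigidity given in Appendix \ref{A:rigidity}.

Motivic approaches to the homotopy limit problem were developed by R\"ondigs--Spitzweck--{\O}stv{\ae}r \cite{RSO18}, Heard \cite{Hea17} and Bachmann--Hopkins \cite{BH20}. Calm\`es et al.\ \cite{CDH3} solved it for number rings without inverting $2$. These results concern schemes, and the theorem of \cite{BKSO15} is an input to our proof. We know of no earlier solution for stacks, apart from those whose derived categories decompose into derived categories of schemes. We do not settle the problem for $\PERF(X)$ when $X$ is a singular stack outside cases \eqref{I:tame}--\eqref{I:nice} of Theorem \ref{T:main}.

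\subsection*{Assumptions and conventions}
Algebraic stacks are quasi-separated. A stack with quasi-finite diagonal is \emph{tame} if its stabilizers are linearly reductive. An algebraic group is \emph{nice} if it is an extension of a finite \'etale group of invertible order by a group of multiplicative type. A \emph{dualizing complex} on $X$ is an object of $\DC(X)$ that is dualizing on a smooth presentation. The \emph{index} of a central simple algebra is the degree of its underlying division algebra.

A \emph{category with duality} is a small $\Z[1/2]$-linear stable $\infty$-category $\cC$ with a linear perfect duality. We write $\cC^{[n]}$ for $\cC$ with the duality shifted $n$ times. Changing the sign of the biduality map gives a category with duality equivalent to $\cC^{[2]}$. The spectrum $K(\cC)$ is connective, and $K(1)$ is Morava $K$-theory at the prime $2$.

If $\cP$ is an additive category, then $\Kb(\cP)$ is its stable $\infty$-category of bounded complexes. Let $\cP\subseteq\cC$ be a full additive subcategory that is stable under duality and has no negative Ext groups. By the universal property of $\Kb(\cP)$, the inclusion extends to a duality preserving functor $\Kb(\cP)\to\cC$. This is fully faithful if the positive Ext groups also vanish.

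\section{The Lichtenbaum--Quillen property}
We use the following facts about a category with duality $\cC$. They are due to Schlichting \cite[\S\S7--8]{Sch17} for dg categories; see \cite{CDH2,CDH4} for stable $\infty$-categories.
\begin{enumerate}
\item[(H1)] There is a natural fiber sequence $K(\cC)_{hC_2}\to\GW(\cC)\to\mathsf{L}(\cC)$, and $\pi_i\mathsf{L}(\cC)$ is Balmer's Witt group $W^{-i}(\cC)$.
\item[(H2)] Let $F(\cC)=\fib(\GW(\cC)\to K(\cC)^{hC_2})$. Then $F(\cC^{[n]})\simeq\Sigma^nF(\cC)$ and $\Sigma^4F(\cC)\simeq F(\cC)$. If $\cC$ and its duality are $R$-linear, then $\pi_*F(\cC)$ is a module over the Witt ring $W(R)$.
\item[(H3)] There are nonconnective theories $\bK$ and $\bGW$, with compatible maps $K\to\bK$, $\GW\to\bGW$ and $\bGW\to\bK^{hC_2}$. The first two maps are bijective on $\pi_i$ for $i\geq1$. Both $\bK$ and $\bGW$ preserve finite products and filtered colimits, are invariant under idempotent completion, and send Verdier sequences of categories with duality to fiber sequences.
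\end{enumerate}

The condition $F(\cC)/2\simeq0$ does not pass to filtered colimits. Indeed, the fields for which it fails \cite{HKO11} are unions of finitely generated fields, for which it holds. We therefore work with a quantitative condition.

Let $E(\cC)=L_{K(1)}(K(\cC)/2)$. The functor $L_{K(1)}(-/2)$ preserves colimits of spectra and annihilates spectra that are bounded above, so $E(\cC)\simeq L_{K(1)}(\bK(\cC)/2)$. Define
\[
\Phi(\cC)=\fib\bigl(\bK(\cC)/2\to E(\cC)\bigr)\oplus\fib\bigl(\bGW(\cC)/2\to E(\cC)^{hC_2}\bigr).
\]
The Tate construction of a finite group acting on a $K(1)$-local spectrum is $K(1)$-acyclic \cite{GS96,HS96}. Hence the norm $E(\cC)_{hC_2}\to E(\cC)^{hC_2}$, which is a map of $K(1)$-local spectra, is an equivalence. It follows that $\Phi$ has all the properties in the last sentence of (H3).

\begin{definition}
Let $d\geq2$. A category with duality $\cC$ \emph{satisfies $\LQ_d$} if $\pi_i\Phi(\cC)=0$ for all $i>d$. It \emph{satisfies $\LQ$} if it satisfies $\LQ_d$ for some $d$.
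\end{definition}

For fixed $d$, this condition is stable under finite products and filtered colimits. The next lemma relates it to the homotopy limit problem. The use of periodicity in its proof comes from \cite{BKSO15}.

\begin{lemma}\label{L:criterion}
A category with duality $\cC$ satisfies $\LQ_d$ if and only if $F(\cC)/2\simeq0$ and the fiber of $K(\cC)/2\to E(\cC)$ has no homotopy above degree $d$. In particular:
\begin{enumerate}
\item\label{LI:shift} the condition $\LQ_d$ is unchanged by shifting the duality or changing its sign;
\item\label{LI:compare} if a duality preserving functor $\cC\to\cC'$ induces an equivalence on $K/2$ and bijections on all Witt groups, then $\cC$ satisfies $\LQ_d$ if and only if $\cC'$ does.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\fib(K(\cC)/2\to E(\cC))$ and $B=\fib(\GW(\cC)/2\to E(\cC)^{hC_2})$. By (H3), the map $A\oplus B\to\Phi(\cC)$ is bijective on $\pi_i$ for $i\geq3$. There is a fiber sequence
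\[
F(\cC)/2\to B\to A^{hC_2}.
\]
Suppose that $A$ has no homotopy above degree $d$. Then neither does $A^{hC_2}$. So $B$ has this property if and only if $F(\cC)/2$ does, and by periodicity this means that $F(\cC)/2\simeq0$. Now \eqref{LI:shift} follows from (H2), and \eqref{LI:compare} follows from (H1).
\end{proof}

The results on schemes that we need can now be stated as follows.

\begin{theorem}[Berrick--Karoubi--Schlichting--{\O}stv{\ae}r, Rosenschon--{\O}stv{\ae}r]\label{T:schemes}
Let $Y$ be a smooth projective variety over a field $k$ of characteristic not $2$, and let $N$ be a line bundle on $Y$. If $d\geq\max(2,\vcd_2(k)+\dim Y)$, then $\PERF(Y)$ with the duality $\RHom(-,N)$ satisfies $\LQ_d$.
\end{theorem}
\begin{proof}
The residue fields of $Y$ have $\vcd_2\leq d$. The first condition of Lemma \ref{L:criterion} is \cite[Thm.~2.2]{BKSO15}. The second is the Lichtenbaum--Quillen theorem \cite{RO06}; also see \cite[Thm.~1.2]{CM21}.
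\end{proof}

\section{Semisimple categories}
Call a $\Z[1/2]$-linear abelian category \emph{semisimple} if every object is a finite sum of simple objects. This section proves the following theorem.

\begin{theorem}\label{T:semisimple}
Let $\cS$ be a semisimple category with a duality. Suppose that for every simple object $M$, the division ring $\End(M)$ has degree at most $e$ over its center, and that this center has $\vcd_2\leq v$. Then $\Kb(\cS)$ satisfies $\LQ_{v+8e}$.
\end{theorem}

Quillen \cite[\S8]{Qui73} showed that the $K$-theory of a central simple algebra is a summand of that of its Severi--Brauer variety. His decomposition does not respect dualities. We use twisted forms of $\mathrm{Gr}(2,n)$ and $\PP^{n-1}\times\PP^{n-1}$ instead, since these carry self-dual bundles of rank $2$.

\begin{proof}[Proof of Theorem \ref{T:semisimple}]
Passing to filtered colimits and finite products, we may assume that $\cS$ is generated by a simple object $M$ and its dual $M^\vee$. Give $P=(M\oplus M^\vee)^{\oplus2}$ the hyperbolic symmetric form. Let $A=\End(P)$ and let $\sigma$ be the adjoint involution. Then $\cS$ is the category of finitely generated projective $A$-modules, with the duality defined by $\sigma$. Let $Z$ be the center of $A$ and let $k=Z^\sigma$, which is a field. There are two cases:
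\begin{enumerate}
\item[(I)] $Z=k$, and $A$ is central simple of degree $n$, where $4$ divides $n$;
\item[(II)] $Z$ is a quadratic \'etale $k$-algebra, possibly split, and $A$ is an Azumaya $Z$-algebra of degree $n\geq2$.
\end{enumerate}
In both cases $n\leq4e$. Also $\vcd_2(k)\leq v$: the absolute Galois group of $k(\sqrt{-1})$ is torsion free, so by a theorem of Serre it has the same cohomological $2$-dimension as its open subgroups.

Let $\epsilon=-1$ if $\sigma$ is symplectic and $\epsilon=1$ otherwise. For a $k$-scheme $T$, let $\cG(T)$ be the groupoid of $A\otimes\Orb_T$-modules that are locally free of rank $n$ over $Z\otimes\Orb_T$, equipped with a nondegenerate $\epsilon$-symmetric $\Orb_T$-bilinear form for which $\sigma(a)$ is adjoint to $a$. Let $V$ be the universal bundle on $\cG$. Over a separable closure of $k$, Morita theory gives the following description. In case (I), $\cG$ becomes $B\mu_2$ and $V$ has weight $1\in\Z/2$. In case (II), $\cG$ becomes $B\Gm$, and the idempotents of $Z$ give a decomposition $V=V_+\oplus V_-$ into bundles of rank $n$ and weights $\pm1$.

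Thus $\cG$ is a linearly reductive gerbe over $k$ and $\End(V)=A$. This identifies $\cS$ with the category of vector bundles on $\cG$ whose weights are $\pm1$, and $\Kb(\cS)$ with the corresponding subcategory of $\PERF(\cG)$. Up to sign, the duality is $\RHom(-,\Orb_\cG)$.

Let $Y$, $p$, $E_j$ and $N_j$ be as in Lemma \ref{L:kernels}. Give $\PERF(Y)$ the duality $\RHom(-,N_1)$ and consider the functors
\[
\Kb(\cS)\xrightarrow{\ \alpha\ }\PERF(Y)\xrightarrow{\ \beta\ }\Kb(\cS),\qquad
\alpha(Q)=(E_1\otimes p^*Q)_0,\quad \beta(Q')=\RD p_*(Q'\otimes E_2).
\]
Taking the part of weight zero commutes with duality, so the form on $E_1$ makes $\alpha$ duality preserving up to sign. The form on $E_2$, the isomorphism $N_1\otimes N_2\cong\omega_Y$ and Serre duality make $\beta$ duality preserving up to sign and a shift. The composite $\beta\alpha$ is an equivalence. Hence $\Phi(\Kb(\cS))$ is a retract of $\Phi(\PERF(Y)^{[m]})$ for some $m$. Since $\dim Y\leq 8e$, we conclude by Theorem \ref{T:schemes} and Lemma \ref{L:criterion}\eqref{LI:shift}.
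\end{proof}

For a $k$-variety $Y$, let $p\colon Y\times\cG\to\cG$ be the projection. We identify $\PERF(Y)$ with the complexes of weight zero on $Y\times\cG$ and write $(-)_0$ for the projection onto them.

\begin{lemma}\label{L:kernels}
With the notation above, there exist a smooth projective $k$-variety $Y$ of dimension at most $2n-2$ and vector bundles $E_1$, $E_2$ on $Y\times\cG$, with weights $\pm1$, such that:
\begin{enumerate}
\item\label{LI:forms} $E_j$ has a nondegenerate symmetric or alternating form with values in a line bundle $N_j$ on $Y$, and $N_1\otimes N_2\cong\omega_Y$; and
\item\label{LI:composite} the endofunctor $Q\mapsto\RD p_*((E_1\otimes p^*Q)_0\otimes E_2)$ of $\Kb(\cS)$ is isomorphic to a shift.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that a bundle of rank $2$ has a nondegenerate alternating form with values in its determinant.

\emph{Case} (I). The stabilizers of $\cG$ act trivially on the fibers of $\mathrm{Gr}(2,V)\to\cG$. So this Grassmann bundle is $Y\times\cG$, where $Y$ is a form of $\mathrm{Gr}(2,n)$. Let $S\subseteq p^*V$ be the tautological subbundle and put
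\[
E_1=S,\quad E_2=S^{\otimes(n-3)}\otimes\det S,\quad N_1=\det S,\quad N_2=(\det S)^{n-1}.
\]
As $n$ is even, $\det V$ has weight zero and is therefore trivial. Thus $\omega_Y\cong(\det S)^n$, which proves \eqref{LI:forms}. Since $E_1\otimes p^*Q$ has weight zero, \eqref{LI:composite} will follow from
\begin{equation}\label{E:bott}
\RD p_*(S^{\otimes(n-2)}\otimes\det S)\simeq\det V[2-n].
\end{equation}
In every characteristic there are exact sequences
\[
0\to\Sym^{a-1}S\otimes\det S\to\Sym^aS\otimes S\to\Sym^{a+1}S\to0.
\]
They give a filtration of $S^{\otimes(n-2)}\otimes\det S$ with quotients $\Sym^{n-2-2j}S\otimes(\det S)^{j+1}$, where $0\leq j\leq(n-2)/2$ and $j=0$ occurs exactly once. Such a quotient is the derived direct image of the line bundle $(S/\ell)^{n-1-j}\otimes\ell^{j+1}$ on the bundle of flags $\ell\subseteq S\subseteq V$, with $\ell$ of rank $1$.

Now project this flag bundle to the bundle $\PP(V)$ of lines in $V$. The fibers are projective spaces of dimension $n-2$, on which $S/\ell$ is $\Orb(-1)$. For $j>0$ the derived direct image therefore vanishes. For $j=0$ it is $\det(V/\ell)\otimes\ell[2-n]=\det V\otimes\Orb_{\PP(V)}[2-n]$. This proves \eqref{E:bott}.

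\emph{Case} (II). Consider the bundle over $\cG$ of subbundles $S\subseteq V$ of rank $1$ over $Z\otimes\Orb$. After the base change $k\to Z$ it becomes $\PP(V_+)\times\PP(V_-)$, and $S=S_+\oplus S_-$. As before, it is $Y\times\cG$, where $Y$ is now a form of $\PP^{n-1}\times\PP^{n-1}$. Let $\omega_\pm$ be the relative canonical bundle of $\PP(V_\pm)$ and put
\[
E_1=S^\vee,\qquad E_2=(S_+\otimes\omega_-)\oplus(S_-\otimes\omega_+),\qquad N_j=\det E_j.
\]
The formula for $E_2$ is symmetric in the two signs, so $E_2$ descends to $k$. Each $N_j$ has weight zero and $N_1\otimes N_2=\omega_+\otimes\omega_-=\omega_Y$, which proves \eqref{LI:forms}.

The bundle $S_\pm^\vee\otimes E_2$ is the sum of $\omega_\mp$ and a line bundle of degree $-1$ along $\PP(V_\mp)$. The latter is acyclic because $n\geq2$. Hence $\RD p_*(S_\pm^\vee\otimes E_2)\simeq\Orb[1-n]$. Let $Z$ act on $E_1\otimes E_2$ through $E_1$. Then $I=\RD p_*(E_1\otimes E_2)[n-1]$ is an invertible $Z\otimes\Orb_\cG$-module of weight zero, so it is trivial. Consider the natural composite
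\[
\RD p_*((E_1\otimes p^*Q)_0\otimes E_2)\to Q\otimes_{\Orb}I[1-n]\to Q\otimes_{Z\otimes\Orb}I[1-n]\simeq Q[1-n].
\]
After base change, $(E_1\otimes p^*Q)_0=(S_+^\vee\otimes Q_+)\oplus(S_-^\vee\otimes Q_-)$. So the composite is an isomorphism, which proves \eqref{LI:composite}.
\end{proof}

\section{Coherent complexes}
For coherent complexes we reduce to Theorem \ref{T:semisimple} by filtering by codimension of support, as in the Gersten--Witt spectral sequence of Balmer--Walter \cite{BW02}.

\begin{theorem}\label{T:coherent}
Let $X$ be an algebraic stack of finite type over an admissible ring $R$, with affine stabilizers and a dualizing complex $\omega$. Then $\DC(X)$ with the duality $\RHom(-,\omega)$ satisfies $\LQ$.
\end{theorem}
\begin{proof}
Fix a smooth presentation $U\to X$ by an affine scheme. For $u\in U$, let $\delta(u)$ be the degree in which $\RD\Hom_{\Orb_{U,u}}(\kappa(u),\omega_u)$ is concentrated. The function $\delta$ is bounded, and it increases strictly under proper specialization. Let $\COH^i$ be the category of coherent sheaves $M$ on $X$ such that $\delta\geq i$ on the support of $M|_U$. Let $\cC^i\subseteq\DC(X)$ consist of the complexes with cohomology in $\COH^i$. The $\cC^i$ form a finite filtration by thick subcategories that are stable under duality. So it suffices to show that each quotient $\cT=\cC^i/\cC^{i+1}$ satisfies $\LQ$.

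The truncation functors on $\cC^i$ preserve the class of morphisms with cone in $\cC^{i+1}$. They therefore define a bounded $t$-structure on $\cT$, with heart $\cA=\COH^i/\COH^{i+1}$. If $M\in\COH^i$, then its stalks at the points with $\delta(u)=i$ have finite length, and almost all are zero. These stalks detect the vanishing of objects of $\cA$, so every object of $\cA$ has finite length. By local duality, $\RHom(M,\omega)_u$ is concentrated in degree $i$ at such points. After shifting the duality, we may thus assume that it preserves $\cA$.

Let $\cS\subseteq\cA$ be the subcategory of semisimple objects. The functor $\Kb(\cS)\to\cT$ is an equivalence on $K$-theory, by d\'evissage \cite[\S5]{Qui73} and the theorem of the heart \cite{Bar15}. It is also bijective on Witt groups. Indeed, suppose that a duality preserves the heart of a bounded $t$-structure. Then truncation provides a lagrangian for every form of odd degree, and the even Witt groups are the Witt groups $W^\pm$ of symmetric and skew-symmetric forms in the heart \cite{You97}. Moreover, $W^\pm(\cS)\cong W^\pm(\cA)$ for a category of finite length \cite[\S6]{QSS79}. By Lemma \ref{L:criterion}\eqref{LI:compare}, it remains to treat $\Kb(\cS)$.

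A simple object of $\cA$ is represented by a sheaf with full support on an integral closed substack $X'\subseteq X$. Let $x$ be the generic point of $X'$. A coherent sheaf on $X'$ lies in $\COH^{i+1}$ exactly when it vanishes at $x$. The quotient of $\COH(X')$ by these sheaves is $\COH(\cG_x)$, where $\cG_x$ is the residual gerbe. So the endomorphism ring of our simple object is that of a simple coherent sheaf on $\cG_x$.

By Theorem \ref{T:index}, these rings have bounded degree over their centers. Each center is finite over the residue field of $\cG_x$. That field lies between a residue field of $R$ and one of $U$, so its $\vcd_2$ is bounded independently of $x$. Hence Theorem \ref{T:semisimple} applies.
\end{proof}

\section{Compact complexes}
Let $X$ be a noetherian algebraic stack over $\Z[1/2]$ and fix a line bundle $\cL$ on $X$. The compact objects of $\DQ(X)$ form a thick $\otimes$-ideal of $\PERF(X)$ \cite[\S4]{HR17}. Since $P^\vee$ is a retract of $P^\vee\otimes P\otimes P^\vee$, they are stable under $\RHom(-,\cL)$. We use this duality on $X$ and its pullback on stacks over $X$.

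\begin{theorem}\label{T:compact}
Let $X$ be an algebraic stack of finite type over an admissible ring. Assume that either
\begin{enumerate}
\item\label{CI:qf} $X$ has quasi-finite and separated diagonal; or
\item\label{CI:lf} $X$ has affine diagonal, and has a good moduli space or nice stabilizers.
\end{enumerate}
Then $\DQ(X)^c$ satisfies $\LQ$.
\end{theorem}

We first fix some terminology. Let $\mathbf{E}_X$ be the category of representable, separated and \'etale morphisms $Y\to X$ of finite type. An object $W\to X$ is a \emph{Nisnevich covering} if there are open substacks $\emptyset=X_0\subseteq\dots\subseteq X_r=X$ such that it has a section over each $Z_i=(X_i\setminus X_{i-1})_{\mathrm{red}}$. We write $W^{(m)}$ for the fiber product of $m+1$ copies of $W$ over $X$.

The stack $X$ is \emph{crisp} if for every $Y\in\mathbf{E}_X$ the category $\DQ(Y)$ is compactly generated and every closed subset of $|Y|$ is the support of a compact object \cite[\S8]{HR17}. A stack is \emph{linearly fundamental} if it is cohomologically affine and has an affine morphism to some $B\mathrm{GL}_n$.

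\begin{proof}[Proof of Theorem \ref{T:compact}]
In case \eqref{CI:qf}, $X$ is crisp \cite[Thm.~A]{HR17}. By \cite[Thm.~B.5]{Hal16}, there are a Nisnevich covering $W\to X$ and a finite faithfully flat morphism $V\to W$ from an affine scheme. By Lemma \ref{L:descent}, it suffices to treat each $W^{(m)}$. Its finite flat cover $V'=V\times_WW^{(m)}$ is separated and quasi-finite over $V$, so $V'$ is a quasi-affine scheme. Every finite subset of $V'$ lies in an affine open. Hence $V'$ is covered by finitely many affine opens that are preimages of open substacks of $W^{(m)}$ \cite[Exp.~V, \S5]{SGA3}. Intersections of these are again affine. Now apply Lemma \ref{L:descent} to this open covering of $W^{(m)}$, and use Lemma \ref{L:models}\eqref{MI:finite}.

In case \eqref{CI:lf}, there is a Nisnevich covering $W\to X$ with $W$ linearly fundamental. This is \cite[Thm.~6.1]{AHR19} if $X$ has a good moduli space, and \cite[Thm.~1.9]{AHHR24} if it has nice stabilizers. The stack $W$ is crisp, and so $X$ is crisp \cite[Prop.~8.4 \& Thm.~C]{HR17}. As $X$ has affine diagonal, the representable morphism $W\to X$ is cohomologically affine, hence affine. So each $W^{(m)}$ is linearly fundamental, and Lemmas \ref{L:descent} and \ref{L:models}\eqref{MI:lf} apply.
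\end{proof}

The bounds for the stacks $W^{(m)}$ are allowed to grow with $m$. This does no harm, because the descent tower is pro-constant in the sense of \cite[\S3]{Mat16}.

\begin{lemma}\label{L:descent}
Let $X$ be a crisp noetherian stack over $\Z[1/2]$ and let $W\to X$ be a Nisnevich covering. If $\DQ(W^{(m)})^c$ satisfies $\LQ$ for every $m\geq0$, then so does $\DQ(X)^c$.
\end{lemma}
\begin{proof}
For $Y\in\mathbf{E}_X$, write $\Phi(Y)=\Phi(\DQ(Y)^c)$. Let $\Phi_i(Y)$ be the value of $\Phi$ on the compact complexes on $Y\times_XX_i$ that are supported over $Z_i$. Since $X$ is crisp, Thomason's localization theorem and (H3) give fiber sequences
\[
\Phi_i(Y)\to\Phi(Y\times_XX_i)\to\Phi(Y\times_XX_{i-1}).
\]
So the presheaf $\Phi$ is a finite extension of the presheaves $\Phi_i$.

The section over $Z_i$ is an open immersion into $W\times_XZ_i$. Removing its complement gives an open substack $W_i\subseteq W\times_XX_i$ that maps isomorphically to $X_i$ over $Z_i$. Pullback along such an \'etale neighborhood is an equivalence on complexes supported over $Z_i$ \cite[\S5]{HR17}. Hence $\Phi_i(Y)\simeq\Phi_i(Y\times_XW_i)$, naturally in $Y$. But $W\times_XW_i\to W_i$ has a section. Therefore the augmented cosimplicial spectrum $\Phi_i(X)\to\Phi_i(W^{(\bullet)})$ is split, and the tower of fibers of $\Phi_i(X)\to\mathrm{Tot}_m\Phi_i(W^{(\bullet)})$ is pro-zero.

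Pro-zero towers are closed under extensions, so the same holds for $\Phi$. Thus $\Phi(X)$ is a retract of $\mathrm{Tot}_m\Phi(W^{(\bullet)})$ for some $m$. This is a finite limit of spectra that are bounded above.
\end{proof}

\begin{lemma}\label{L:models}
Let $W$ be an algebraic stack of finite type over an admissible ring $R$. Then $\DQ(W)^c$ satisfies $\LQ$ if either
\begin{enumerate}
\item\label{MI:finite} there is a finite faithfully flat morphism $f\colon V\to W$ with $V$ an affine scheme; or
\item\label{MI:lf} $W$ is linearly fundamental.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=\Gamma(W,\Orb_W)$. In both cases $B$ is of finite type over $R$, hence admissible, and coherent sheaves on $W$ have finite $B$-modules of sections. In case \eqref{MI:finite} this follows from the Artin--Tate lemma, because $\Gamma(V,\Orb_V)$ is integral over $B$. In case \eqref{MI:lf} it is \cite[Thm.~6.3.3]{Alp14} and \cite[Thm.~4.16]{Alp13}. We will write $\DQ(W)^c=\Kb(\cP)$ for a category $\cP$ of vector bundles to which Lemma \ref{L:additive} applies.

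For \eqref{MI:finite}, we use finite duality as in \cite[Lem.~A.1]{Hal16}. Let $Q=f_*\Orb_V$. The right adjoint $f^\times$ of $f_*$ satisfies $f_*f^\times M\simeq Q^\vee\otimes M$. Hence $\RD\Hom(Q,-)=\RD\Gamma(V,f^\times(-))$ is $t$-exact, conservative and preserves sums. So $Q$ is a compact generator with no nonzero Ext groups outside degree $0$. Therefore $\DQ(W)^c=\Kb(\cP)$, where $\cP$ consists of the summands of finite sums of copies of $Q$.

The objects of $\cP$ are exactly the compact $P$ for which $\RD\Hom(P,-)$ is $t$-exact. So $\cP$ is stable under tensoring with vector bundles. It is then stable under duality, as $P^\vee$ is a retract of $P^\vee\otimes P\otimes P^\vee$. A simple quotient of $\End(P)\otimes_B\kappa(\mathfrak p)$ is Morita equivalent to one of $\End(Q)\otimes_B\kappa(\mathfrak p)$. Its index is thus bounded by the number of generators of the $B$-module $\End(Q)$.

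For \eqref{MI:lf}, let $\cP$ be the category of all vector bundles. These are compact generators \cite[Prop.~8.4]{HR17} with no higher Ext groups, so again $\DQ(W)^c=\Kb(\cP)$. The morphism $W\to\spec B$ is a good moduli space. By \cite[\S\S4, 9]{Alp13}, its fiber $W_{\mathfrak p}$ over a prime $\mathfrak p$ has a unique closed point $x$, the category $\COH(\cG_x)$ is semisimple, and the restriction
\[
\End(P)\otimes_B\kappa(\mathfrak p)=\End(P|_{W_{\mathfrak p}})\to\End(P|_{\cG_x})
\]
is surjective. An endomorphism of $P|_{W_\mathfrak p}$ that is invertible at $x$ is invertible, so the kernel lies in the radical. The simple quotients of the left side are therefore matrix algebras over the endomorphism rings of simple sheaves on $\cG_x$. Their indices are bounded by Theorem \ref{T:index}.
\end{proof}

\begin{lemma}\label{L:additive}
Let $B$ be an admissible ring. Let $\cP$ be a small $B$-linear additive category with a $B$-linear duality, whose Hom modules are finite over $B$. Suppose that there is an integer $e\geq1$ such that every simple quotient of $\End(P)\otimes_B\kappa(\mathfrak p)$ has index at most $e$, for all $P\in\cP$ and all primes $\mathfrak p$. Then $\Kb(\cP)$ satisfies $\LQ$.
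\end{lemma}
\begin{proof}
Let $v$ bound the $\vcd_2$ of the residue fields of $B$. For a flat $B$-algebra $B'$, let $\cP_{B'}$ be obtained by tensoring the Hom modules with $B'$ and splitting idempotents. If $b\in B'$, then up to idempotent completion $\Kb(\cP_{B'[1/b]})$ is the quotient of $\Kb(\cP_{B'})$ by the objects killed by a power of $b$. The category of these objects is unchanged by an \'etale map $B'\to B''$ that is an isomorphism modulo $b$. Hence $B'\mapsto\Phi(\Kb(\cP_{B'}))$ satisfies Nisnevich excision on \'etale $B$-algebras, and so is a Nisnevich sheaf \cite[\S B.5]{Lur18}.

Its stalks are the spectra $\Phi(\Kb(\cP_{B^h}))$, where $B^h$ is the henselization of an \'etale $B$-algebra at a prime. The residue field of $B^h$ is a finite extension of some $\kappa(\mathfrak p)$, and field extension does not increase indices. So the semisimple category $\cP_{B^h}/\rad$ satisfies the hypotheses of Theorem \ref{T:semisimple}. By Theorem \ref{T:rigidity} and Lemma \ref{L:criterion}\eqref{LI:compare}, no stalk has homotopy above degree $v+8e$. Since $B$ is noetherian of finite dimension, the Nisnevich descent spectral sequence converges \cite[\S3]{CM21}. It gives the same bound for $\Phi(\Kb(\cP))$.
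\end{proof}

\section{The homotopy limit theorem}
\begin{proof}[Proof of Theorems \ref{T:main}, \ref{T:variants} and \ref{T:periodicity}]
If $X$ is regular, then $\PERF(X)=\DC(X)$ and $\cL[n]$ is a dualizing complex. In cases \eqref{I:tame}--\eqref{I:nice} of Theorem \ref{T:main}, the stack $X$ has finite cohomological dimension \cite[Thm.~C]{HR15}, so $\PERF(X)=\DQ(X)^c$ \cite[\S4]{HR17}. By Theorems \ref{T:coherent} and \ref{T:compact} and Lemma \ref{L:criterion}\eqref{LI:shift}, every category $\cC$ in question satisfies $\LQ$.

Lemma \ref{L:criterion} now gives $F(\cC)/2\simeq0$, which is the asserted $2$-adic equivalence. If $-1$ is a sum of squares in $R$, then $W(R)$ is killed by a power of $2$ (see \cite[\S3]{BKSO15}). By (H2), so is $\pi_*F(\cC)$. As $2$ acts invertibly on it, $F(\cC)\simeq0$.

The first assertion of Theorem \ref{T:periodicity} follows from the definition of $\LQ$ and (H3). Finally, $E(\cC)^{hC_2}$ is the reduction modulo $2$ of the $K(1)$-local spectrum $(L_{K(1)}K(\cC))^{hC_2}$. The Adams self-map of degree $8$ of the mod $2$ Moore spectrum therefore acts invertibly on it. This gives the second assertion.
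\end{proof}

For the schemes in \cite[Thm.~2.4]{BKSO15}, the map \eqref{E:comparison} is an integral equivalence as soon as there is no point with values in a formally real field. The following example shows that this does not extend to stacks, which is why our hypothesis is placed on $R$.

\begin{example}
Let $X$ be the nontrivial $\mu_2$-gerbe over $\mathbb{R}$. A field over which $X$ has a point splits the quaternions $\mathbb{H}$, so it is not formally real. But the weight decomposition $\PERF(X)=\PERF(\mathbb{R})\times\PERF(\mathbb{H})$ is compatible with $\RHom(-,\Orb_X)$. Hence $F(\PERF(X))$ has the summand $F(\PERF(\mathbb{R}))$, which is nonzero \cite[\S2]{BKSO15}.
\end{example}

\appendix
\section{Rigidity}\label{A:rigidity}
Gabber's rigidity theorem \cite{Gab92} is stated for commutative rings, and we need it for finite algebras. This appendix carries out the classical argument with such coefficients. The treatment of curves follows Gabber and Suslin--Voevodsky \cite{SV96}. The reduction to curves is also Gabber's; see \cite{CMM21} for an account.

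Let $B$ be a henselian noetherian local ring containing $1/2$, with maximal ideal $\mathfrak m$. Let $\cP$ be a small idempotent complete $B$-linear additive category with finite Hom modules and a $B$-linear duality. Then $\cP$ is a Krull--Schmidt category. Its quotient $\cP/\rad$ by the Jacobson radical is semisimple and inherits the duality.

\begin{theorem}\label{T:rigidity}
The functor $\Kb(\cP)\to\Kb(\cP/\rad)$ induces an equivalence on $K/2$ and bijections on all Witt groups.
\end{theorem}
\begin{proof}
We use the following remark twice. Let $\Lambda$ be a finite algebra over a henselian local ring $B'$ containing $1/2$, and let $j\in\rad\Lambda$. Then $B'[j]$ is a finite product of henselian local rings, and $j$ lies in its radical. So $1+j$ has a square root in $1+jB'[j]$.

\emph{Witt groups.} Every object of $\Kb(\cP)$ is represented by a complex with differentials in the radical. As $2$ is invertible, a nondegenerate form on it is represented by a symmetric chain map. This is an isomorphism of complexes, because it is so modulo the radical. If the shift is odd, then the duality fixes no degree, and the upper half of the complex is a lagrangian. So the odd Witt groups of both categories vanish.

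The even Witt groups are the usual groups $W^\pm(\cP)$ and $W^\pm(\cP/\rad)$ \cite{Bal01}. A form in $\cP/\rad$ can be lifted and symmetrized. Suppose that two nondegenerate forms $\phi$, $\psi$ on $P$ agree modulo the radical. Then $u=\phi^{-1}\psi$ has a square root $w\in B[u]$. This is self-adjoint for $\phi$, so $\psi=w^\vee\phi w$. Thus isometry classes of forms correspond bijectively, compatibly with sums and hyperbolic forms (cf.\ \cite[\S2]{QSS79}). Hence the even Witt groups agree.

\emph{$K$-theory.} For associative $\Z[1/2]$-algebras, $\bK/2$ is homotopy invariant, is invariant under nilpotent extensions, and satisfies excision \cite[\S\S1--2]{Wei89}. So it extends to a functor $H$ on nonunital algebras that sends short exact sequences to fiber sequences and vanishes on nilpotent algebras. By passing to filtered colimits, it suffices to prove that $K(\Lambda)/2\simeq K(\Lambda/\mathfrak m\Lambda)/2$ for every finite $B$-algebra $\Lambda$.

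For a nonunital commutative $B$-algebra $I$, put $H_\Lambda(I)=H(I\otimes_B\Lambda)$. If $I'\subseteq I$ is an ideal, then the kernel of $I'\otimes_B\Lambda\to I\otimes_B\Lambda$ has square zero. So $H_\Lambda$ also sends short exact sequences to fiber sequences. Let $\mathcal I$ be the class of proper ideals $I$ in henselian local rings $B'$, not necessarily noetherian, that are equipped with a local homomorphism $B\to B'$. We claim that
\begin{equation}\label{E:claim}
\pi_iH_\Lambda(I)=0\qquad\text{for all $I\in\mathcal I$ and $i\geq1$.}
\end{equation}

Let $\Lambda'=B'\otimes_B\Lambda$ and $J=I\Lambda'$, so that $H_\Lambda(I)\simeq H(J)$. Since $J\subseteq\rad\Lambda'$, we have $K_0(\Lambda',J)=0$, and $K_1(\Lambda',J)$ is a quotient of $1+J$. Every element of $1+J$ is a square in this group. This proves \eqref{E:claim} for $i=1$.

For a set $T$, let $B_T$ be the henselization of $B[x_t:t\in T]$ at the ideal generated by $\mathfrak m$ and the $x_t$. Let $I_T\subseteq B_T$ be generated by the $x_t$, so that $B_T/I_T=B$. Lemma \ref{L:line} and induction show that $H_\Lambda(I_T)\simeq0$ for finite $T$. The same follows for all $T$ by passing to the colimit. Given $I\in\mathcal I$, take $T=I$. The local homomorphism $B_T\to B'$ with $x_t\mapsto t$ gives a surjection $I_T\to I$. Its kernel $I'$ is an ideal of $B_T$, so $I'\in\mathcal I$. Since $\pi_{i+1}H_\Lambda(I)\cong\pi_iH_\Lambda(I')$, we obtain \eqref{E:claim} by induction on $i$.

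Take $I=\mathfrak m$. Then $K(\Lambda)/2\to K(\Lambda/\mathfrak m\Lambda)/2$ is bijective on $\pi_i$ for $i\geq2$ and injective on $\pi_1$. Idempotents and invertible matrices lift, so the map is bijective on $K_0$ and surjective on $K_1$. This settles the remaining degrees.
\end{proof}

\begin{lemma}\label{L:line}
Let $A$ be the henselization of $B[x]$ at $(\mathfrak m,x)$ and let $\Lambda$ be a $B$-algebra. Then $\bK(\Lambda)/2\to\bK(A\otimes_B\Lambda)/2$ is an equivalence.
\end{lemma}
\begin{proof}
For an affine $B$-scheme $S$, write $h(S)=\pi_i(\bK(\Gamma(S,\Orb_S)\otimes_B\Lambda)/2)$. This group is killed by $4$. The map $h(\spec B)\to h(\spec A)$ is split by $x\mapsto0$. Every element of $h(\spec A)$ comes from an affine \'etale neighborhood $C_0$ of $(\mathfrak m,x)$. The curve $C=C_0\times_B\spec A$ has two sections $s_0$, $s_1$, which agree at the closed point. Here $s_1$ is given by the canonical map $\spec A\to C_0$, and $s_0$ by the composite $\spec A\to\spec B\to\spec A\to C_0$. It suffices to prove that $s_0^*=s_1^*$ on $h(C)$.

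We first compactify. By Zariski's main theorem, $C$ is open in a scheme $\widetilde C$ that is finite over $\PP^1_A$. Let $D_j$ be the image of $s_j$, which is a Cartier divisor on $\widetilde C$. The maps
\[
H^1(\widetilde C,\Orb((m-1)D_0))\to H^1(\widetilde C,\Orb(mD_0))
\]
are surjections of noetherian modules, so they are bijective for $m\gg0$. Then $\Orb(mD_0)$ has a section that generates it along $D_0$. This gives a morphism $\widetilde C\to\PP^1_A$ under which the preimage of $\infty$ is $mD_0$. Let $\widetilde C\to\overline C\to\PP^1_A$ be its Stein factorization. An open neighborhood $C'\subseteq C$ of $D_0$ maps isomorphically to an open subscheme of $\overline C$. It contains $D_1$, and $D_0$ is ample on $\overline C$. Let $Z$ be the reduced complement of $j\colon C'\to\overline C$.

Let $\Pic(\overline C,Z)$ be the group of line bundles on $\overline C$ with a trivialization on $Z$. Call a class \emph{effective} if its trivialization extends to a global section. The zero scheme $D$ of such a section is proper over $A$ and contained in the affine scheme $C$. It is therefore finite over $A$. It is also flat, being locally defined by one equation in a smooth curve. Restriction to $D$, followed by restriction of scalars, defines a map $\tau_D\colon h(C)\to h(\spec A)$.

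If $g_0$ and $g_1$ extend the same trivialization, then the zero scheme of $(1-t)g_0+tg_1$ is finite and flat over $A[t]$, for the same reasons. By homotopy invariance, $\tau_D$ depends only on the class in $\Pic(\overline C,Z)$. Moreover, $\tau_{D+D'}=\tau_D+\tau_{D'}$. This follows from additivity and the $A$-split exact sequence
\[
0\to\Orb_D(-D')\to\Orb_{D+D'}\to\Orb_{D'}\to0,
\]
in which $\Orb_D(-D')\cong\Orb_D$ because $D$ is semilocal. As $D_0$ is ample, every class is a difference of effective ones. So $\tau$ extends to a homomorphism $\Pic(\overline C,Z)\to\Hom(h(C),h(\spec A))$.

The Kummer sequence gives an injection $\Pic(\overline C,Z)/4\to H^2_{\text{\'et}}(\overline C,j_!\mu_4)$. By proper base change, the target is unchanged on restriction to the closed fiber, where $D_0$ and $D_1$ coincide. Hence $[D_0]-[D_1]$ is divisible by $4$, and $s_0^*=\tau_{D_0}=\tau_{D_1}=s_1^*$.
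\end{proof}

\section{Schur indices}\label{A:index}
A residual gerbe with infinite stabilizer can have simple sheaves of unbounded rank. In this appendix we show that their indices are nevertheless bounded. The reason is that highest weight spaces have bounded dimension.

\begin{theorem}\label{T:index}
Let $X$ be a noetherian algebraic stack with affine stabilizers. There is an integer $e$ such that for every $x\in|X|$ and every simple coherent sheaf $M$ on $\cG_x$, the division algebra $\End(M)$ has degree at most $e$ over its center.
\end{theorem}
\begin{proof}
By noetherian induction, we may replace $X$ by a nonempty open substack of $X_{\mathrm{red}}$. So we may assume that $X$ is a gerbe over an integral affine scheme $Y$. Its residual gerbes are then its fibers.

The geometric generic fiber is $BG$ for an affine algebraic group $G$. Choose a cocharacter $\chi$ of a maximal torus of $G^0_{\mathrm{red}}$ that has the same centralizer in $G^0_{\mathrm{red}}$ as this torus. That centralizer $H_1$ is smooth, connected and nilpotent. Let $H$ be the centralizer of $\chi$ in $G^0$, so that $H/H_1$ is finite. Let $b$ be the order of $G/G^0$ and let $c$ be the length of $H/H_1$.

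All these data are defined over a finite extension of the function field, and they spread out. After shrinking $Y$, we obtain a finite flat cover $Y'\to Y$ of some degree $a$, an isomorphism $X_{Y'}\cong BG$, and a cocharacter $\chi$ of $G$, such that every geometric fiber satisfies the hypotheses of Lemma \ref{L:weight} with the same $b$ and $c$. We claim that $e=abc$ suffices.

Let $M$ be a simple sheaf on a fiber $X_y$. Let $D=\End(M)$, with center $k$ and degree $\delta$. Regard $M$ as a sheaf on $X\times_Y\spec k$. Choose a residue field $k'$ of $Y'\times_Y\spec k$, so that $[k':k]\leq a$. Let $\Omega$ be an algebraic closure of $k'$.

As a quasi-coherent sheaf on $X_y$, $M\otimes_k\Omega$ is a sum of copies of $M$. Its $\Omega$-stable subsheaves therefore correspond to the right ideals of the matrix algebra $D\otimes_k\Omega$. Hence $M\otimes_k\Omega\cong N^{\oplus\delta}$ for a simple representation $N$ of $G_\Omega$. By Lemma \ref{L:weight}, the highest $\chi$-weight space of $M\otimes_kk'$ has dimension $\delta m$ over $k'$, where $1\leq m\leq bc$. This space is a module over $D\otimes_kk'$, so the index of $D\otimes_kk'$ divides $m$. Therefore $\delta\leq[k':k]\,m\leq abc$.
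\end{proof}

\begin{lemma}\label{L:weight}
Let $G$ be an affine group scheme of finite type over an algebraically closed field, with $b$ connected components. Let $\chi$ be a cocharacter of $G$ and let $H$ be its centralizer in $G^0$. Suppose that $H$ has a smooth connected solvable subgroup $H_1$ such that $H/H_1$ is finite of length $c$. Then the highest $\chi$-weight space of a simple representation of $G$ has dimension at most $bc$.
\end{lemma}
\begin{proof}
A simple representation of $G$ restricts to a sum of at most $b$ simple representations of $G^0$. So we may assume that $G$ is connected. Let $N$ be a simple representation, with highest weight space $N_0$. Let $U^+$ and $U^-$ be the subgroups contracted by $\chi$ and $\chi^{-1}$. Multiplication $U^-\times H\times U^+\to G$ is an open immersion \cite[Prop.~2.1.8]{CGP15}. It is schematically dense, because $G$ is irreducible and Cohen--Macaulay.

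We claim that $N_0$ is a simple representation of $H$. Let $N_1\subseteq N_0$ be a nonzero subrepresentation. Let $\phi$ be a linear form on $N$ that vanishes on $N_1$ and on all lower weight spaces. The group $U^+$ fixes $N_0$, and $U^-$ acts trivially modulo the lower weight spaces. So for $w\in N_1$, the function $g\mapsto\phi(gw)$ vanishes on $U^-HU^+$, and hence on $G$. Since $N_1$ generates $N$, we get $\phi=0$. Thus $N_1=N_0$.

By the Lie--Kolchin theorem, $N_0$ has a one-dimensional quotient as a representation of $H_1$. Being simple, $N_0$ embeds into the representation of $H$ induced from this character, which has dimension $c$.
\end{proof}

\end{document}
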